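\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\osr}{\mathcal R}
\newcommand{\oss}{\mathcal S}
\newcommand{\ost}{\mathcal T}
\newcommand{\omin}{\otimes_{\rm min}}
\newcommand{\omax}{\otimes_{\rm max}}
\newcommand{\oc}{\otimes_{\rm c}}
\newcommand{\cstar}{{\rm C}^*}
\newcommand{\cstare}{{\rm C}_{\rm e}^*}
\newcommand{\CG}{{\rm C}^*(\Gamma,\omega)}
\newcommand{\FR}{C(X)_{(D)}}
\newcommand{\TP}{C(X)^{(D)}}

\begin{document}

\title[Toeplitz Matrices on a Real Algebraic Curve]{The Operator System of Toeplitz Matrices on a Real Algebraic Curve}
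\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L07, 47L05, 47B35, 30F50}

\begin{abstract}
By a theorem of D.~Farenick, the $n\times n$ Toeplitz matrices form the operator system dual of the trigonometric polynomials of degree less than $n$. This paper extends that duality from the circle to any union of ovals and $m$ arcs on a smooth real algebraic curve of genus $g$. The dual of the meromorphic functions with prescribed poles is a system of Toeplitz matrices with entries in the full (possibly twisted) C$^*$-algebra of a virtually free group. Once there are at least $4g+2m-1$ poles, this system is hyperrigid in a full corner of a matrix algebra over the group C$^*$-algebra, and this number of poles is best possible. For the boundary of a bordered Riemann surface with fundamental group $\mathbb F_g$, the C$^*$-envelope is $\M_n(\cstar(\mathbb F_g))$.

In this range of degrees, the dual is a system of complex matrices exactly when $2g+m\leq1$, and the function system has the lifting property exactly when $2g+m\leq2$. For every $n\geq2$, the trigonometric polynomials of degree less than $n$ on three or more arcs of the circle fail the lifting property.
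\end{abstract}

\maketitle

\section{Introduction}

Let $C(S^1)_{(n)}$ be the operator system of trigonometric polynomials of degree less than $n$, and let $C(S^1)^{(n)}$ be the operator system of $n\times n$ Toeplitz matrices. Connes and van Suijlekom \cite{CvS} found an order isomorphism between the latter and the dual of the former, and Farenick \cite{F} proved that
\begin{equation}\label{e:farenick}
C(S^1)^{(n)}\simeq\left(C(S^1)_{(n)}\right)^d,
\end{equation}
where $\simeq$ denotes unital complete order isomorphism. The Toeplitz system is hyperrigid in $\M_n(\mathbb C)$ \cite[Proposition 2.3]{F}, so (\ref{e:farenick}) also identifies the C$^*$-envelope of the dual.

A trigonometric polynomial is a meromorphic function on the sphere with poles at $0$ and $\infty$, restricted to the fixed circle of a reflection. The present paper determines what becomes of (\ref{e:farenick}) when the sphere, the poles and the circle are all allowed to vary. The following data are fixed throughout.
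\begin{enumerate}
\item $Z$ is a compact connected Riemann surface of genus $g$ with an antiholomorphic involution $\sigma$. The components of the fixed set of $\sigma$ are circles, called \emph{ovals}.
\item $X$ is a nonempty subset of the fixed set, and is a disjoint union of ovals and of $m\geq0$ nondegenerate closed arcs.
\item $D$ is a $\sigma$-invariant effective divisor on $Z$ whose support misses $X$.
\end{enumerate}
Let $\FR\subset C(X)$ be the operator system of restrictions to $X$ of the meromorphic functions $f$ on $Z$ with $(f)\geq-D$.

In \S\ref{S:prelim} we attach to these data a group $\Gamma$ of M\"obius transformations, with a free subgroup of index at most two, and a $2$-cocycle $\omega$ on $\Gamma$. Each finite-dimensional unitary $\omega$-representation $\rho$ has a finite-dimensional space $H_\rho$ of automorphic functions, which takes the place of the polynomials of degree less than $n$. Compressing multiplication operators to all of the spaces $H_\rho$ at once gives the \emph{Toeplitz system} $\TP$.

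\begin{theorem}\label{T:dual}
$\TP\simeq\left(\FR\right)^d$ for all $Z$, $X$ and $D$.
\end{theorem}

When $X=S^1$ the group $\Gamma$ is trivial, and one recovers (\ref{e:farenick}). The main result of the paper shows that in general the dual of $\FR$ determines the entire representation theory of $\Gamma$. Below, $\CG$ is the full twisted group C$^*$-algebra.

\begin{theorem}\label{T:env}
If $\deg D\geq4g+2m-1$, then there is a full projection $p\in\M_N(\CG)$, for some $N$, such that $\TP$ is hyperrigid in $p\M_N(\CG)p$. In particular,
\[
\cstare\left((\FR)^d\right)=p\M_N(\CG)p .
\]
If $X$ is the boundary of a bordered Riemann surface with double $Z$, then this algebra is $\M_n(\cstar(\mathbb F_g))$, where $n=\frac12\deg D-g+1$.
\end{theorem}

The bound on the degree cannot be lowered for any pair $(Z,X)$ with $2g+m\geq2$ (Proposition \ref{sharp}). Theorem \ref{T:env} decides which properties of the classical Toeplitz system persist.

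\begin{theorem}\label{T:tri}
Suppose that $\deg D\geq4g+2m-1$. Then $\TP$ embeds in a complex matrix algebra if and only if $2g+m\leq1$. Moreover, the following statements are equivalent:
\begin{enumerate}
\item $2g+m\leq2$;
\item $\TP$ embeds in a matrix algebra over an abelian C$^*$-algebra;
\item $\TP$ is exact;
\item $\FR$ has the lifting property;
\item $\TP\omin\B=\TP\omax\B$ for every unital C$^*$-algebra $\B$;
\item $\TP\omin\TP=\TP\oc\TP$.
\end{enumerate}
\end{theorem}

For ordinary trigonometric polynomials, the lifting property can be decided in every degree.

\begin{theorem}\label{T:arcs}
Let $X\subset S^1$ be a union of $m$ disjoint nondegenerate closed arcs, and let $n\geq2$. The operator system ${\rm Span}\{z^\ell\,|\,|\ell|<n\}\subset C(X)$ has the lifting property if and only if $m\leq2$.
\end{theorem}

The duality (\ref{e:farenick}) has been pursued in several other directions. Leimbach and van Suijlekom \cite{LvS} examine the corresponding map for tori, and Kakariadis, Leimbach, Todorov and van Suijlekom \cite{KLTvS} study Toeplitz and Fourier systems over discrete groups. Qiu and Sinclair \cite{QS} treat Hankel matrices and polynomials on the line, which is again the case $g=m=0$. In that case, statement (5) of Theorem \ref{T:tri} is due to Farenick \cite{F2}. Whether the dual of a function system can be realised by matrices, or by matrix-valued functions, is studied in \cite{FNT,DN,N1,N2}, chiefly for polyhedral, Lorentz and positive semidefinite cones. For unions of intervals, the matrix and operator Fej\'er--Riesz theorems of \cite{Z,JZ} give weighted sums of squares whose degree may exceed that of the given polynomial, whereas a description of the dual requires the degree to be kept.

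Several of the ideas used here are classical. Factorisation by means of flat unitary bundles belongs to the function theory of multiply connected domains developed by Abrahamse and Douglas \cite{AD}, Abrahamse \cite{Ab} and Ball \cite{Ba}. Given such a factorisation, the proof of Theorem \ref{T:dual} follows the pattern of \cite{CvS,F}. The nearest precedent for Theorem \ref{T:env} is the work of McCullough and Paulsen \cite{MP}, in which matrix algebras over $C(S^1)$ arise as C$^*$-envelopes of finite-dimensional quotients of the annulus algebra. The projection $p$ is an index in the sense of Mishchenko and Fomenko \cite{MF}. The step that identifies the C$^*$-envelope is a rigidity property of the spaces $H_\rho$ for arbitrary, possibly infinite-dimensional, $\rho$ (Lemma \ref{rigid}).

Theorems \ref{T:dual} and \ref{T:env} are proved in \S\ref{S:dual} and \S\ref{S:env}. Theorem \ref{T:tri} is the combination of Theorems \ref{matrix}, \ref{tensor} and \ref{exact}, and Theorem \ref{T:arcs} is proved at the end of \S\ref{S:lift}.

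\section{Preliminaries}\label{S:prelim}

\subsection{Operator systems}

Embeddings of operator systems are unital complete order embeddings, and representations of unital C$^*$-algebras are unital. The tensor products $\omin$, $\oc$ and $\omax$ are those of \cite{KPTT1}. The last two agree if one factor is a C$^*$-algebra, and all three agree if one factor is a nuclear C$^*$-algebra.

Let $\osr$ be a finite-dimensional operator system, and let a faithful state $\mu$ serve as the order unit of $\osr^d$. A matrix $[\varphi_{ij}]\in\M_k(\osr^d)$ is positive if and only if
\begin{equation}\label{e:dualcone}
\sum_{i,j}\varphi_{ij}(f_{ij})\geq0\quad\mbox{for all }[f_{ij}]\in\M_k(\osr)_+ .
\end{equation}
The positive elements of $\osr^d\omin\B$ correspond to the completely positive maps $\osr\to\B$ \cite{KPTT2}.

A finite-dimensional operator system $\oss$ is \emph{exact} if $(\oss\omin\B)/(\oss\otimes\mathcal J)=\oss\omin(\B/\mathcal J)$ for every ideal $\mathcal J$ of every unital C$^*$-algebra $\B$. It has the \emph{lifting property} if every unital completely positive (ucp) map $\oss\to\B/\mathcal J$ lifts to a ucp map into $\B$. By \cite[Theorem 6.6]{K}, $\osr$ has the lifting property if and only if $\osr^d$ is exact. In view of the definition of the quotient cones, this is equivalent to the following condition.
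\begin{itemize}
\item[(L)] For every completely positive $\phi:\osr\to\B/\mathcal J$ and every $\varepsilon>0$, the map $\phi+\varepsilon\mu(\cdot)1$ has a completely positive lift.
\end{itemize}

An operator subsystem $\oss$ of a unital C$^*$-algebra $\A$ is \emph{hyperrigid in $\A$} if each representation $\theta$ of $\A$ is the only ucp extension of $\theta|_\oss$ to $\A$. We do not assume that $\oss$ generates $\A$. The next lemma is standard.

\begin{lemma}\label{hyper}
Let $\oss_i$ be hyperrigid in $\A_i$, for $i=1,2$.
\begin{enumerate}
\item $\oss_1$ generates $\A_1$, and $\cstare(\oss_1)=\A_1$.
\item If $\theta_1,\theta_2$ are commuting representations of $\A_1,\A_2$ whose product is completely positive on $\oss_1\omin\oss_2$, then the product extends to a representation of $\A_1\omin\A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\theta$ be the universal representation of $\A_1$. Every unitary $u\in\theta(\oss_1)'$ satisfies $u^*\theta(\cdot)u=\theta$. Hence $\cstar(\oss_1)$ is weak*-dense in $\A_1^{**}$, and so equals $\A_1$. If $q$ is the quotient map onto $\cstare(\oss_1)$, then $\theta\circ(q|_{\oss_1})^{-1}$ has a ucp extension $\Phi$. Since $\Phi\circ q=\theta$, the map $q$ is injective.

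(2) Extend the product from $\oss_1\omin\oss_2$ to a ucp map on $\A_1\omin\A_2$. The extension restricts to $\theta_i$ on $\A_i$, so both factors lie in its multiplicative domain.
\end{proof}

We shall also use the fact that each nonzero spectral value of a selfadjoint element of a C$^*$-algebra is an eigenvalue in some representation. In particular, a positive element of a unital C$^*$-algebra that is injective in every representation is invertible.

\subsection{Uniformisation}

Let $\mathbb D$ be the open unit disc and put $\tau(z)=1/\bar z$. Cut $Z$ along $X$, using square roots as coordinates at the $2m$ endpoints. The result is a compact bordered Riemann surface which either is connected or has two components interchanged by $\sigma$. Let $R$ be a component. Then $R=(\overline{\mathbb D}\setminus\Lambda)/\Gamma^+$, where $\Gamma^+$ is a finitely generated free Fuchsian group whose limit set $\Lambda\subset S^1$ has measure zero. Put
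\[
\tilde Z=(\mathbb C\cup\{\infty\})\setminus\Lambda,\qquad \tilde X=S^1\setminus\Lambda .
\]
The surface $\tilde Z$ is connected. The natural map $\overline{\mathbb D}\setminus\Lambda\to Z$ extends by reflection to a holomorphic map $\pi:\tilde Z\to Z$ with $\pi\tau=\sigma\pi$ and $\pi^{-1}(X)=\tilde X$.

If there are two components, then $m=0$ and $Z$ is the double of $R$. In this case put $\Gamma=\Gamma^+\cong\mathbb F_g$. Otherwise $R$ has Euler characteristic $2-2g-m$, so $\Gamma^+\cong\mathbb F_{2g+m-1}$. In this case $\sigma$ lifts to an anticonformal automorphism $\tilde\sigma$ of $\mathbb D$, and we let $\Gamma$ be generated by $\Gamma^+$ and the M\"obius transformation $\tau\tilde\sigma$.

In both cases $Z=\tilde Z/\Gamma$, and $\Gamma^+$ is the subgroup of $\Gamma$ that preserves $\mathbb D$. Its index $\kappa$ is $1$ or $2$. The stabilisers in $\Gamma$ have order two over the endpoints of the arcs and are trivial elsewhere. Observe that
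\begin{equation}\label{e:rank}
\Gamma^+\mbox{ is }\begin{cases}\mbox{trivial}&\mbox{if }2g+m\leq1,\\ \mathbb Z&\mbox{if }2g+m=2,\\ \mbox{free and nonabelian}&\mbox{if }2g+m\geq3.\end{cases}
\end{equation}
The compact surface $\hat Z=\tilde Z/\Gamma^+$ is the double of $R$, and its canonical bundle $K$ has degree $\kappa(2g-2+m)$.

\subsection{Automorphic functions}

Write $\pi^*D=D^++D^-$, where $D^+$ is supported in $\mathbb D$ and $D^-=\tau D^+$. Because $R$ has a Green function, there is a Blaschke product $b$ with zero divisor $D^+$. It is meromorphic on $\tilde Z$, has divisor $D^+-D^-$, and is unimodular on $\tilde X$. Up to a unimodular constant, $b\circ\gamma$ equals $b$ for $\gamma\in\Gamma^+$ and $1/b$ for $\gamma\notin\Gamma^+$.

Let $M=\mathcal O(D^-)$ be the line bundle on $\tilde Z$ whose local sections are the meromorphic functions with poles bounded by $D^-$. The formulas
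\[
\alpha_\gamma s=s\circ\gamma^{-1}\quad(\gamma\in\Gamma^+),\qquad \alpha_\gamma s=b\cdot(s\circ\gamma^{-1})\quad(\gamma\notin\Gamma^+)
\]
define a projective action of $\Gamma$ on $M$. Thus $\alpha_\gamma\alpha_\delta=\overline{\omega(\gamma,\delta)}\alpha_{\gamma\delta}$ for a unimodular cocycle $\omega$, which is trivial on $\Gamma^+$. An \emph{$\omega$-representation} is a map $\rho$ from $\Gamma$ to the unitary group of a Hilbert space $\H$ with $\rho(\gamma)\rho(\delta)=\omega(\gamma,\delta)\rho(\gamma\delta)$. These are the representations of $\CG$.

A section $s$ of $M\otimes\H$ is \emph{equivariant} if $\rho(\gamma)\alpha_\gamma s=s$ for all $\gamma\in\Gamma$. Let $H_\rho$ be the space of equivariant holomorphic sections over $\tilde Z$. For $s,t\in H_\rho$, the function $\langle s(z),t(\tau z)\rangle$ is meromorphic with poles bounded by $\pi^*D$. It is $\Gamma$-invariant on $\tilde X$, hence everywhere. It therefore defines an element $[s,t]\in\FR$, and
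\[
[s,t](\pi(x))=\langle s(x),t(x)\rangle\qquad(x\in\tilde X).
\]

The restriction of $\rho$ to $\Gamma^+$ defines a flat bundle $\E_\rho$ of Hilbert spaces on $\hat Z$, and $M$ descends to a line bundle of degree $\frac\kappa2\deg D$ on $\hat Z$.

\begin{lemma}\label{vanish}
If $L$ is a holomorphic line bundle of negative degree on $\hat Z$ and $\E$ is a flat unitary bundle of Hilbert spaces, then $L\otimes\E$ has no nonzero holomorphic section.
\end{lemma}

\begin{proof}
Give $L$ a metric of negative curvature. For a nonzero section $s$, the function $\log\|s\|$ would be strictly subharmonic near a point where it is largest.
\end{proof}

In particular, a nonzero element of $H_\rho$ cannot vanish to order greater than $\deg D$ at a point. Hence
\begin{equation}\label{e:dim}
\dim H_\rho\leq(\deg D+1)\dim\rho .
\end{equation}

Induction of representations shows that $\cstar(\Gamma^+)\subseteq\CG$. If $\kappa=2$, it is the even part of a $\mathbb Z_2$-grading of $\CG$, and there is an odd unitary $u$. Writing $a_0,a_1$ for the even and odd parts of $a$, the map
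\begin{equation}\label{e:graded}
a\mapsto\left[\begin{array}{cc}a_0&a_1u\\u^*a_1&u^*a_0u\end{array}\right]
\end{equation}
embeds $\CG$ in $\M_2(\cstar(\Gamma^+))$. Compression by the column $2^{-1/2}(1,u^*)^t$ is a ucp left inverse. The inclusion of $\cstar(\Gamma^+)$ in $\CG$ has the ucp left inverse $a\mapsto a_0$.

\subsection{Toeplitz matrices}

Fix a probability measure $\mu$ with support $X$. Integration against $\mu$ is the order unit of $(\FR)^d$, and $H_\rho$ carries the inner product $\langle s,t\rangle_\mu=\int[s,t]\,d\mu$.

\begin{definition}
For $h\in C(X)$ and $\dim\rho<\infty$, define $T^\rho_h\in\B(H_\rho)$ by
\[
\langle T_h^\rho s,t\rangle_\mu=\int_X h\,[s,t]\,d\mu .
\]
The \emph{Toeplitz system} $\TP$ consists of the operators $\bigoplus_\rho T_h^\rho$, where $h\in C(X)$ and $\rho$ ranges over the $\omega$-representations on the spaces $\mathbb C^k$, $k\in\mathbb N$.
\end{definition}

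The operator $T^\rho_h$ depends only on the functional $\varphi(f)=\int fh\,d\mu$ on $\FR$, and every functional arises in this way. We therefore also write $T_\varphi^\rho$ and $T_\varphi=\bigoplus_\rho T^\rho_\varphi$, so that
\begin{equation}\label{e:toeplitz}
\langle T_\varphi^\rho s,t\rangle_\mu=\varphi([s,t]).
\end{equation}

Suppose that $Z$ is the sphere, $\sigma=\tau$ and $D=(n-1)(0)+(n-1)(\infty)$. If $X=S^1$ and $\mu$ is normalised arc length, then $\Gamma$ is trivial and $H_\rho$ consists of the vector polynomials of degree less than $n$. Thus $\TP\simeq C(S^1)^{(n)}$. If $X$ consists of $m$ arcs of $S^1$, then $\Gamma$ is the free product of $m$ copies of $\mathbb Z_2$, one for each gap. Rescaling the generators removes the cocycle, so $\CG\cong\cstar(\mathbb Z_2*\cdots*\mathbb Z_2)$.

\section{The Duality Theorem}\label{S:dual}

We require the factorisation theorem of Devinatz \cite{De} in the following form. If $\K$ is a separable Hilbert space and $W:S^1\to\B(\K)$ is weakly measurable with $\varepsilon1\leq W\leq\varepsilon^{-1}1$, then $W=G^*G$ almost everywhere, for a bounded analytic function $G:\mathbb D\to\B(\K)$ with bounded analytic inverse.

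\begin{lemma}\label{factor}
Let $\K$ be a Hilbert space and let $F\in\FR\otimes\B(\K)$ satisfy $F\geq\varepsilon1$ on $X$, where $\varepsilon>0$. There are an $\omega$-representation $\rho$ on $\K^\kappa$ and a linear map $V:\K\to H_\rho$ such that
\[
[V\xi,V\eta]=\langle F(\cdot)\xi,\eta\rangle\qquad(\xi,\eta\in\K).
\]
They can be chosen so that, for every unitary $u$ commuting with the values of $F$, the unitary $u^{\oplus\kappa}$ commutes with $\rho$ and $Vu=u^{\oplus\kappa}V$.
\end{lemma}

\begin{proof}
We write $F$ also for $F\circ\pi$, which is defined almost everywhere on $S^1$. The space $\K$ is a direct sum of separable subspaces that reduce $F$. Factor $F=G^*G$ on each of them, normalise so that $G(0)$ is positive, and take the direct sum. For $z$ outside $\overline{\mathbb D}$ put
\[
G(z)=\left(G(\tau z)^*\right)^{-1}F(z).
\]
On each summand the two functions are locally bounded near $\tilde X$ and have the same boundary values almost everywhere, so they continue one another analytically. Thus $G$ is a holomorphic section of $M\otimes\B(\K)$ over $\tilde Z$, and $G^*G=F$ on $\tilde X$.

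If $G_1$ is another factor which is bounded and boundedly invertible on $\mathbb D$, then $G_1G^{-1}$ is unitary on $\tilde X$. This function and its inverse are therefore contractive on $\mathbb D$, so it is a constant unitary. It follows that $G$ commutes with every unitary that commutes with $F$. It also follows that $G\circ\gamma=\rho_0(\gamma)G$ for $\gamma\in\Gamma^+$, where $\rho_0$ is a unitary representation of $\Gamma^+$ commuting with the same unitaries. Equivalently, $\rho_0(\gamma)\alpha_\gamma G=G$.

If $\kappa=1$, take $\rho=\rho_0$ and $V\xi=G\xi$. If $\kappa=2$, choose $\delta\notin\Gamma^+$ and put $V\xi=2^{-1/2}(G\xi\oplus\alpha_\delta G\xi)$. This section is equivariant for the $\omega$-representation $\rho$ induced from $\rho_0$, written in terms of the coset representatives $1$ and $\delta$. Since $|b|=1$ on $\tilde X$ and $F$ is $\Gamma$-invariant, $(\alpha_\delta G)^*(\alpha_\delta G)=F$ on $\tilde X$, which gives the required identity.
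\end{proof}

\begin{theorem}\label{dual proof}
The map $\varphi\mapsto T_\varphi$ is a unital complete order isomorphism of $(\FR)^d$ onto $\TP$. A matrix $[\varphi_{ij}]\in\M_k((\FR)^d)$ is positive as soon as $[T^\rho_{\varphi_{ij}}]$ is positive for every irreducible $\rho$ of dimension at most $\kappa k$.
\end{theorem}

\begin{proof}
The map is unital and surjective. For $s=(s_1,\dots,s_k)\in H_\rho^k$, equation (\ref{e:toeplitz}) gives
\begin{equation}\label{e:form}
\left\langle[T^\rho_{\varphi_{ij}}]s,s\right\rangle_\mu=\sum_{i,j}\varphi_{ij}([s_j,s_i]).
\end{equation}
The matrix with $(i,j)$-entry $[s_j,s_i]$ is a Gram matrix at each point of $X$. By (\ref{e:dualcone}), the map is completely positive.

Conversely, suppose that (\ref{e:form}) is nonnegative for the irreducible $\rho$ of dimension at most $\kappa k$, and hence for their direct sums. By Lemma \ref{factor}, every strictly positive $[f_{ij}]\in\M_k(\FR)$ has the form $f_{ij}=[s_j,s_i]$, with $s_j=Ve_j$ and $\dim\rho=\kappa k$. Thus (\ref{e:dualcone}) holds for strictly positive matrices, and by continuity for all positive ones. Applying this to $\pm\varphi$ shows also that $T_\varphi=0$ only if $\varphi=0$.
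\end{proof}

\section{Toeplitz Matrices over Group C$^*$-Algebras}\label{S:env}

From now on, $\omega$-representations may be infinite-dimensional. Fix a relatively compact Borel fundamental domain $\Omega\subset\tilde Z$ for $\Gamma$, an invariant conformal metric on $\tilde Z$, and invariant Hermitian metrics on the line bundles that occur. Restriction to $\Omega$ identifies the equivariant, locally square-integrable sections of $M\otimes\H$ with $L^2(\Omega,M)\otimes\H$. The subspace $H_\rho$ is closed. The symbol $\mathbb K$ denotes the compact operators on the relevant $L^2$-space over $\Omega$.

\subsection{The universal space of automorphic functions}

Call an effective divisor $E$ on $Z$ \emph{admissible} if, for every $\rho$, the bundle $K\otimes M(-\pi^*E)^{-1}\otimes\overline{\E_\rho}$ on $\hat Z$ has no nonzero holomorphic section. The line bundle that appears here has degree $\kappa(2g-2+m-\frac12\deg D+\deg E)$. By Lemma \ref{vanish},
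\begin{equation}\label{e:admissible}
E\mbox{ is admissible whenever }\deg D>4g+2m-4+2\deg E.
\end{equation}

\begin{lemma}\label{index}
\
\begin{enumerate}
\item If $E$ is admissible, then every equivariant holomorphic section of $M\otimes\H$ over an invariant neighbourhood of the support of $\pi^*E$ agrees, modulo sections vanishing on $\pi^*E$, with an element of $H_\rho$.
\item If $0$ is admissible, then there is a projection $p\in\mathbb K\otimes\CG$ such that $({\rm id}\otimes\rho)(p)$ has range $H_\rho$ for every $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be admissible and put $L=M(-\pi^*E)$. Let $Q=\bar\partial+\bar\partial^*$ act on $L$-valued functions and $(0,1)$-forms on the complete surface $\tilde Z$, and let $Q_\rho$ be the same operator on equivariant $\H$-valued sections. The wave group $e^{itQ}$ preserves smoothness and has finite propagation speed, and $f(Q)$ has a smooth kernel supported within a bounded distance of the diagonal whenever $\hat f\in C_c^\infty(\mathbb R)$; see \cite{Ch} and \cite[Chapter 10]{HR}. The wave group therefore acts unitarily on the smooth equivariant sections. Hence $Q_\rho$ is essentially selfadjoint on them, and for such $f$,
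\[
f(Q_\rho)=\sum_{\gamma\in\Gamma}1_\Omega f(Q)\alpha_\gamma1_\Omega\otimes\rho(\gamma).
\]
The sum is finite, and its coefficients are compact and independent of $\rho$. By uniform approximation, for each $f\in C_0(\mathbb R)$ there is an element of $\mathbb K\otimes\CG$ whose image under every ${\rm id}\otimes\rho$ is $f(Q_\rho)$.

Take $f(t)=(1+t^2)^{-1}$, and let $a_0$ and $a_1$ be the parts of the resulting element that act on functions and on forms. The Hodge star takes the kernel of $\bar\partial^*$ to holomorphic sections of $K\otimes L^{-1}\otimes\overline{\E_\rho}$, so this kernel is zero. Thus $1$ is not an eigenvalue of $a_1$ in any representation, and $\|a_1\|<1$. That is, $\bar\partial\bar\partial^*\geq c>0$ on equivariant forms, with $c$ independent of $\rho$. Consequently $\bar\partial$ is surjective, and $\bar\partial^*\bar\partial$ has no spectrum in $(0,c)$. When $E=0$, the spectral projection of $a_0$ at $1$ therefore belongs to $\mathbb K\otimes\CG$, which proves (2).

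For (1), multiply the given section by an invariant cutoff function to obtain a smooth equivariant section $s$ on $\tilde Z$ with the same germs along $\pi^*E$. The form $\bar\partial s$ vanishes near $\pi^*E$, so it may be regarded as $L$-valued. Solve $\bar\partial t=\bar\partial s$ with $t$ an equivariant section of $L\otimes\H$. Then $s-t$ is the required element of $H_\rho$.
\end{proof}

Assume that $\deg D>4g+2m-4$, and define the unital C$^*$-algebra
\[
\A=p\left(\mathbb K\otimes\CG\right)p .
\]
Since $p$ is equivalent to a projection in some $\M_N(\CG)$, the algebra $\A$ is a corner of $\M_N(\CG)$. Every representation of a corner extends to the whole algebra, so every representation of $\A$ is its action $a\mapsto a_\rho$ on some $H_\rho$.

By Cauchy's formula, the value at $z$ of $s\in H_\rho$, in a local frame of $M$, is the integral of $s$ against a smooth scalar kernel on a small disc. The disc meets finitely many translates of $\Omega$. Hence evaluation at $z$ is given, for all $\rho$ at once, by a row $e(z)=e(z)p$ in $L^2(\Omega,M)^*\otimes\CG$, which depends holomorphically on $z$. The same is true of derivatives. For $x\in\tilde X$, and in the frame $1$, the element $e(x)^*e(x)\in\A$ depends only on $\pi(x)$. Put
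\[
w=\int_Xe(x)^*e(x)\,d\mu\in\A .
\]
A nonzero element of $H_\rho$ cannot vanish on $\tilde X$. Thus $w$ is injective in every representation, and so is invertible. It follows that $H_\rho$ is complete for $\langle\cdot,\cdot\rangle_\mu$. With this inner product,
\[
\theta_\rho(a)=w_\rho^{-1/2}a_\rho w_\rho^{1/2}
\]
is a representation of $\A$ that is unitarily equivalent to $a\mapsto a_\rho$. Note that an operator $U$ intertwining $\rho$ and $\rho'$ induces an operator $s\mapsto Us$ intertwining $\theta_\rho$ and $\theta_{\rho'}$.

If $\varphi\in(\FR)^d$ is represented by a measure $\nu$ on $X$, then the element
\[
w^{-1/2}\left(\int_Xe(x)^*e(x)\,d\nu\right)w^{-1/2}\in\A
\]
satisfies (\ref{e:toeplitz}) in every representation $\theta_\rho$. By (\ref{e:form}) this defines a ucp map $(\FR)^d\to\A$, and by Theorem \ref{dual proof} the map is an embedding. We identify $\TP$ with its range.

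\subsection{Hyperrigidity}

\begin{lemma}\label{rigid}
Suppose that $\deg D\geq4g+2m-1$, and let $\rho,\rho'$ be $\omega$-representations on $\H,\H'$. If $V:H_\rho\to H_{\rho'}$ is linear and $[Vs,Vs]=[s,s]$ for all $s\in H_\rho$, then there is an isometry $U:\H\to\H'$ intertwining $\rho$ and $\rho'$ such that $Vs=Us$ for all $s$.
\end{lemma}

\begin{proof}
The map $V$ is an isometry, so it is bounded. Let $e(z):H_\rho\to\H$ and $e'(z):H_{\rho'}\to\H'$ be the evaluations in a common local frame of $M$. By (\ref{e:admissible}), every point of $Z$ is an admissible divisor.

Suppose first that $z$ has trivial stabiliser. By Lemma \ref{index}(1), $e(z)$ is surjective, so $e$ has a holomorphic right inverse $r$ near $z$. The inclusion $\ker e(z)\subseteq\ker e'(z)V$ is equivalent to the vanishing of the holomorphic function $e'(z)V(1-r(z)e(z))$. By hypothesis it holds on $\tilde X$. The points with trivial stabiliser form a connected open set, so the inclusion holds at all of them. On this set we obtain a holomorphic function $U(z)=e'(z)Vr(z)$ with values in $\B(\H,\H')$. It is characterised by
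\[
(Vs)(z)=U(z)s(z)\qquad(s\in H_\rho),
\]
and it is an isometry at the points of $\tilde X$.

Now let $x_0\in\tilde X$ have stabiliser $\{1,\gamma\}$. Choose a coordinate $\zeta$ at $x_0$ in which $\gamma$ is $\zeta\mapsto-\zeta$, and a local frame of $M$ that is an eigenvector of $\alpha_\gamma$. Equivariance near $x_0$ then reads $s(-\zeta)=(P_+-P_-)s(\zeta)$, for complementary projections $P_\pm$ on $\H$. Thus
\[
e(\zeta)=(P_++\zeta P_-)\check e(\zeta)
\]
with $\check e$ holomorphic. The divisor $\pi^*(\pi(x_0))$ has multiplicity two at $x_0$, so Lemma \ref{index}(1) shows that $\check e(0)$ is surjective. If $\check r$ is a holomorphic right inverse of $\check e$, then $U=e'V\check r\,(P_++\zeta^{-1}P_-)$ has at most a simple pole at $x_0$. Since $U$ is bounded along $\tilde X$, the singularity is removable.

Hence $U$ is holomorphic on $\tilde Z$, and $U(\gamma z)=\rho'(\gamma)U(z)\rho(\gamma)^{-1}$ for $\gamma\in\Gamma$. The subharmonic function $\|U(z)\|$ is $\Gamma$-invariant. It therefore attains its maximum and is constant, so every $U(z)$ is a contraction. Fix $x\in\tilde X$ and a unit vector $\xi\in\H$. The holomorphic function $\langle U(z)\xi,U(x)\xi\rangle$ is bounded by $1$ and equals $1$ at $x$, which is an interior point of $\tilde Z$. It is thus identically $1$, and $U(z)\xi=U(x)\xi$ for all $z$. So $U$ is a constant isometry, and it intertwines $\rho$ and $\rho'$.
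\end{proof}

\begin{theorem}\label{env proof}
If $\deg D\geq4g+2m-1$, then $p$ is full, $\TP$ is hyperrigid in $\A$, and $\cstare(\TP)=\A$.
\end{theorem}

\begin{proof}
Evaluation at a point with trivial stabiliser maps $H_\rho$ onto $\H$. Thus no nonzero representation annihilates $p$, and $p$ is full.

Let $\Phi:\A\to\B(H_\rho)$ be a ucp map that agrees with $\theta_\rho$ on $\TP$. By Stinespring's theorem, $\Phi=V^*\theta_{\rho'}(\cdot)V$ for some $\rho'$ and some isometry $V:H_\rho\to H_{\rho'}$. By (\ref{e:toeplitz}), $\varphi([Vs,Vs])=\varphi([s,s])$ for all $\varphi$ and $s$. Lemma \ref{rigid} shows that $V$ is induced by an intertwiner of $\rho$ and $\rho'$. Hence $\theta_{\rho'}(a)V=V\theta_\rho(a)$ for all $a\in\A$, and $\Phi=\theta_\rho$. The last assertion follows from Lemma \ref{hyper}.
\end{proof}

The next proposition completes the proof of Theorem \ref{T:env}.

\begin{proposition}
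If $Z$ is the double of a bordered Riemann surface with boundary $X$, and if $\deg D\geq4g-1$, then $\A\cong\M_n(\cstar(\mathbb F_g))$, where $n=\frac12\deg D-g+1$.
\end{proposition}

\begin{proof}
Here $\Gamma=\mathbb F_g$, $\omega=1$ and $\hat Z=Z$. Harmonic measure for an interior point $a$ of $R$ is given by a meromorphic differential $\eta$ on $Z$ that is strictly positive along $X=\partial R$. Its divisor is $C+\sigma C-a-\sigma a$, where $C$ is the divisor of the $g$ critical points of the Green function. Put $\Delta=\mathcal O(C-a)$, so that $K\otimes\Delta^{-1}\cong\mathcal O(\sigma C-\sigma a)$.

If $s$ is a holomorphic section of $\Delta\otimes\E_\rho$ or of $K\otimes\Delta^{-1}\otimes\E_\rho$, then $\langle s(z),s(\tau z)\rangle\eta$ is a holomorphic differential on $Z$. Cauchy's theorem gives $\int_X\|s\|^2\eta=0$, so $s=0$. This applies to every $\rho$, and so also to the conjugate bundles.

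The bundle $M\otimes\Delta^{-1}$ has degree $n\geq g$. By the Riemann--Roch theorem, $M(-E)\cong\Delta$ for an effective divisor $E$ of degree $n$. By the previous paragraph, $E$ is admissible and no nonzero element of $H_\rho$ vanishes on $E$. By Lemma \ref{index}(1), taking jets along a lift of $E$ is therefore a bijection $H_\rho\to\H^n$ for every $\rho$. It is given by a column $j=jp$ of $n$ rows over $\cstar(\mathbb F_g)$. Both $j^*j\in\A$ and $jj^*\in\M_n(\cstar(\mathbb F_g))$ are injective in every representation, hence invertible. The partial isometry $j(j^*j)^{-1/2}$ implements the isomorphism.
\end{proof}

\subsection{Sharpness of the degree bound}

In degree $4g+2m-2$ the algebra $\A$ is still defined, but Theorem \ref{env proof} no longer holds.

\begin{proposition}\label{sharp}
If $2g+m\geq2$, then there is a divisor $D$ of degree $4g+2m-2$ for which $p$ is not full (if $g=0$) or $\TP$ does not generate $\A$ (if $g\geq1$).
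\end{proposition}

\begin{proof}
By (\ref{e:rank}), $\hat Z$ has positive genus, so the elements $\eta_i$ of a basis of its holomorphic differentials have no common zero. Average $\sum_i\eta_i\,\overline{\tau^*\eta_i}$ over $\Gamma/\Gamma^+$. This gives a $\Gamma$-invariant holomorphic quadratic differential $q$ on $\tilde Z$ that is strictly positive along $\tilde X$. Its divisor is $\pi^*D_0$, where $D_0$ is $\sigma$-invariant, misses $X$, and has degree $4g+2m-4$. Choose $a\in Z$ with $a\neq\sigma a$, and put $D=D_0+a+\sigma a$. Correspondingly, $b=b_0\beta\beta'$.

On $\mathbb D$ we have $q/b_0=\vartheta^2$ for a zero-free differential $\vartheta$, which extends to $\tilde Z$ by the rule $\vartheta\,\overline{\tau^*\vartheta}=q$. The divisor of $\beta/\vartheta$ is $\pi^*a-D^-$. Thus $\eta\mapsto\beta\eta/\vartheta$ identifies the differentials having poles bounded by $\pi^*a$ with the sections of $M$.

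Under this identification, the natural action of $\gamma\in\Gamma$ on differentials differs from $\alpha_\gamma$ by a zero-free holomorphic function. The modulus of this function is $\Gamma^+$-invariant and equals $1$ on $\tilde X$, so the function is a unimodular constant $\chi(\gamma)$. Hence $\chi$ is a one-dimensional $\omega$-representation, and $H_\chi$ is the space of differentials on $Z$ with at most a simple pole at $a$. By the residue theorem these are the holomorphic differentials, and $[\eta,\eta]=|\eta|^2/q$. Using $\sigma a$ and $\beta'$ instead, we obtain $\chi'$ for which $H_{\chi'}$ has the same description.

If $g=0$, then $H_\chi=0$, and $p$ is not full. If $g\geq1$, then $\chi\neq\chi'$, for otherwise $\beta/\beta'$ would descend to a meromorphic function on $Z$ with divisor $a-\sigma a$. So $\theta_\chi$ and $\theta_{\chi'}$ are inequivalent irreducible representations of $\A$ whose restrictions to $\TP$ are unitarily equivalent.
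\end{proof}

\section{Applications to Matrix Theory}

The first application concerns the truncated matrix moment problem on $X$. Its second assertion says which of the Toeplitz conditions are needed.

\begin{corollary}\label{moment}
A linear map $\psi=[\psi_{ij}]:\FR\to\M_k(\mathbb C)$ is integration against a positive matrix measure on $X$ if and only if the block Toeplitz matrix $[T^\rho_{\psi_{ij}}]$ is positive for every irreducible $\rho$ of dimension at most $\kappa k$.

If $\deg D\geq4g+2m-1$, then a family of $\omega$-representations suffices for this test, for all $k$, if and only if its direct sum is faithful on $\CG$.
\end{corollary}

\begin{proof}
By Arveson's extension theorem, $\psi$ has a representing measure exactly when it is completely positive, so the first assertion is Theorem \ref{dual proof}. A family with direct sum $\rho$ suffices exactly when $\theta_\rho$ is an embedding on $\TP$. Since $\A$ is the C$^*$-envelope, this means that $\theta_\rho$ is faithful. Since $p$ is full, this in turn means that $\rho$ is faithful.
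\end{proof}

Automatic complete positivity \cite[Theorem 1.2]{F} holds on every curve.

\begin{corollary}
Every positive linear map $\phi:\TP\to\B(\K)$ is completely positive.
\end{corollary}

\begin{proof}
Approximating a representing measure by atomic ones shows that each positive element of $\M_k(\TP)$ is a limit of sums of terms $T_{\delta_x}\otimes P$, where $x\in X$ and $P\in\M_k(\mathbb C)_+$. Each $\phi(T_{\delta_x})\otimes P$ is positive.
\end{proof}

\begin{theorem}\label{matrix}
If $2g+m\leq2$, then for every $D$ the system $\TP$ embeds in a matrix algebra over an abelian C$^*$-algebra. If $\deg D\geq4g+2m-1$, then $\TP$ embeds in a complex matrix algebra if and only if $2g+m\leq1$.
\end{theorem}

\begin{proof}
If $2g+m\leq2$, then $\Gamma^+$ is abelian, so by (\ref{e:graded}) every irreducible $\rho$ has dimension at most two. The first assertion follows from (\ref{e:dim}) and Theorem \ref{dual proof}.

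An operator system embeds in a matrix algebra exactly when its C$^*$-envelope is finite-dimensional. The unital algebras $\A$ and $\CG$ are Morita equivalent, so $\A$ is finite-dimensional exactly when $\Gamma$ is finite. Now use (\ref{e:rank}).
\end{proof}

For example, let $Z$ be a smooth real plane cubic with two real components, let $X$ be the one that bounds a convex region, and let $D$ be cut out by a real line that misses $X$. Then $\FR$ is the three-dimensional system of affine functions on that region, and $\deg D=3=4g-1$. Its dual can be realised by matrix-valued functions, but not by matrices.

\section{Positivity of Toeplitz Matrices over C$^*$-Algebras}

In this section, $\deg D\geq4g+2m-1$.

\begin{lemma}\label{weakinj}
Every completely positive map $\phi:\TP\to\B(\K)$ has a completely positive extension $\A\to\phi(\TP)''$. Hence, for every operator system $\ost$, the inclusion $\TP\oc\ost\to\A\omax\ost$ is an embedding.
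\end{lemma}

\begin{proof}
There is an $F\in\FR\otimes\B(\K)$ with $\phi(T_\varphi)=(\varphi\otimes{\rm id})(F)$, and $F(x)=\phi(T_{\delta_x})$ is positive for $x\in X$. Apply Lemma \ref{factor} to $F+\varepsilon1$, and put $\Phi_\varepsilon=V^*\theta_\rho(\cdot)V$. By (\ref{e:toeplitz}),
\[
\Phi_\varepsilon(T_\varphi)=\phi(T_\varphi)+\varepsilon\varphi(1)1 .
\]
If $u\in\phi(\TP)'$ is unitary, then $u^{\oplus\kappa}$ acts unitarily on $H_\rho$, commutes with $\theta_\rho$, and satisfies $Vu=u^{\oplus\kappa}V$. Thus $\Phi_\varepsilon$ takes values in $\phi(\TP)''$. Any point-weak* cluster point as $\varepsilon\to0$ is the required extension. The second assertion follows from the definition of $\oc$.
\end{proof}

Call $(\B_1,\B_2)$ a \emph{nuclear pair} if the minimal and maximal C$^*$-norms on $\B_1\otimes\B_2$ agree. We use two known results about a nonabelian free group $\mathbb F$. By Kirchberg \cite{Ki}, $(\cstar(\mathbb F),\B)$ is a nuclear pair if and only if $\B$ has the weak expectation property. By \cite{Ki} and the refutation of the Connes embedding conjecture \cite{JNVWY}, $(\cstar(\mathbb F),\cstar(\mathbb F))$ is not a nuclear pair.

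\begin{theorem}\label{tensor}
\
\begin{enumerate}
\item If $2g+m\leq2$, then $\TP\omin\ost=\TP\oc\ost$ for every operator system $\ost$.
\item If $2g+m\geq3$ and $\B$ is a unital C$^*$-algebra, then $\TP\omin\B=\TP\omax\B$ if and only if $\B$ has the weak expectation property.
\item If $2g+m\geq3$, then $\TP\omin\TP\neq\TP\oc\TP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Forming a nuclear pair with $\B$ is invariant under Morita equivalence and passes to a subalgebra whose inclusion has a ucp left inverse. By (\ref{e:graded}) and the fullness of $p$, therefore, $(\A,\B)$ is a nuclear pair if and only if $(\cstar(\Gamma^+),\B)$ is one.

If $2g+m\leq2$, then $\A$ is nuclear, and (1) follows from Lemma \ref{weakinj}. In general, Lemmas \ref{weakinj} and \ref{hyper}(2) show that $\TP\omin\B=\TP\omax\B$ if and only if $(\A,\B)$ is a nuclear pair. With (\ref{e:rank}), this proves (2). Equality in (3) would make $(\A,\A)$ a nuclear pair by Lemma \ref{hyper}(2), and hence also $(\cstar(\Gamma^+),\cstar(\Gamma^+))$, which is false.
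\end{proof}

An element of a tensor product is \emph{separable} if it is a finite sum of elementary tensors of positive elements. It is shown in \cite{F} that positive Toeplitz matrices over a nuclear C$^*$-algebra are limits of separable ones. On a general curve, the coefficient algebras with this property can be described exactly.

\begin{corollary}
Let $\B$ be a unital C$^*$-algebra. Every positive element of $\TP\omin\M_k(\B)$, for every $k$, is a norm limit of separable elements if and only if $2g+m\leq2$ or $\B$ has the weak expectation property.
\end{corollary}

\begin{proof}
The positive cone of $\TP\omax\M_k(\B)$ is the closure of the set of sums $\sum t_{ij}\otimes b_{ij}$ with $[t_{ij}]$ and $[b_{ij}]$ positive. Approximating $[t_{ij}]$ by sums of terms $T_{\delta_x}\otimes P$ shows that this cone is the closure of the separable elements. Now apply Theorem \ref{tensor}.
\end{proof}

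\section{The Lifting Property}\label{S:lift}

The results of this section do not depend on \cite{JNVWY}.

\begin{theorem}\label{exact}
If $2g+m\leq2$, then for every $D$ the system $\TP$ is exact and $\FR$ has the lifting property. If $2g+m\geq3$ and $\deg D\geq4g+2m-1$, then both statements fail.
\end{theorem}

\begin{proof}
By Theorem \ref{dual proof} and \cite[Theorem 6.6]{K}, the two statements are equivalent. Operator subsystems of nuclear C$^*$-algebras are exact \cite{KPTT2}, so the first assertion follows from Theorem \ref{matrix}.

Suppose that $\deg D\geq4g+2m-1$ and that $\TP$ is exact. Let $\mathcal J$ be an ideal of a unital C$^*$-algebra $\B$. The natural map
\[
\TP\omin(\B/\mathcal J)\longrightarrow(\A\omin\B)/(\A\omin\mathcal J)
\]
is then completely positive. By Lemma \ref{hyper}(2), it extends to a $*$-homomorphism on $\A\omin(\B/\mathcal J)$, which is inverse to the canonical quotient map. Thus $\A$ is exact. So are the Morita equivalent algebra $\CG$ and its subalgebra $\cstar(\Gamma^+)$. The full C$^*$-algebra of a nonabelian free group is not exact \cite{W}, and so $2g+m\leq2$.
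\end{proof}

For an infinite closed set $X\subseteq S^1$, let $C(X)_{(n)}={\rm Span}\{z^\ell\,|\,|\ell|<n\}\subset C(X)$. On these systems the lifting property passes from low degrees to high ones.

\begin{lemma}\label{raise}
If $n\geq2$ and $C(X)_{(n)}$ has the lifting property, then so does $C(X)_{(n+k)}$ for every $k\in\mathbb N$.
\end{lemma}

\begin{proof}
We verify (L). Let $\phi:C(X)_{(n+k)}\to\B/\mathcal J$ be completely positive, let $\phi_0$ be a selfadjoint linear lift, and let $0<\varepsilon<1$. The map
\[
f\mapsto\left[\phi(z^{j-i}f)\right]_{i,j=0}^k
\]
is completely positive on $C(X)_{(n)}$. After $\varepsilon\mu(\cdot)1$ is added, it has a completely positive lift $\psi=[\psi_{ij}]$ into $\M_{k+1}(\B)$. Multiply $\phi_0$ and the $\psi_{ij}$ on both sides by $1-y$, with $y$ far along an approximate unit of $\mathcal J$. They remain lifts, and we may thus assume that $\|\phi_0(1)\|\leq\|\phi(1)\|+1$ and
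\[
\left\|\psi_{ij}(z^\ell)-\phi_0(z^{\ell+j-i})\right\|\leq2\varepsilon\qquad(|\ell|<n,\ 0\leq i,j\leq k).
\]

Represent $\B$ faithfully on a Hilbert space. By the theorems of Arveson and Stinespring, $\psi_{ij}(f)=V_i^*f(U)V_j$ for a unitary $U$ with spectrum in $X$ and operators $V_j$ whose norms are bounded independently of $\varepsilon$. Since $n\geq2$,
\[
\|V_{j+1}-UV_j\|^2=\left\|\psi_{j+1,j+1}(1)-\psi_{j+1,j}(z)-\psi_{j,j+1}(\bar z)+\psi_{jj}(1)\right\|\leq8\varepsilon .
\]
Hence $\|V_j-U^jV_0\|=O(\sqrt\varepsilon)$, and
\[
\|\phi_0(z^\ell)-V_0^*U^\ell V_0\|=O(\sqrt\varepsilon)\qquad(|\ell|<n+k).
\]
The map $f\mapsto V_0^*f(U)V_0$ is completely positive, and $\mu$ is an order unit of the finite-dimensional system $(C(X)_{(n+k)})^d$. It follows that $\phi_0+c\sqrt\varepsilon\,\mu(\cdot)1$ is completely positive, for a constant $c$ independent of $\varepsilon$. This map takes values in $\B$ and lifts $\phi+c\sqrt\varepsilon\,\mu(\cdot)1$.
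\end{proof}

\begin{proof}[Proof of Theorem \ref{T:arcs}]
We have $C(X)_{(n)}=\FR$ with $g=0$ and $\deg D=2n-2$. If $m\leq2$, apply Theorem \ref{exact}. If $m\geq3$, the same theorem shows that $C(X)_{(N)}$ fails the lifting property for all $N\geq m+1$. By Lemma \ref{raise}, so does $C(X)_{(n)}$ for every $n\geq2$.
\end{proof}

In particular, ${\rm Span}\{1,z,\bar z\}$ on three arcs is a three-dimensional function system without the lifting property. By \cite[\S11]{K}, any three-dimensional operator system without the lifting property gives a negative answer to the Smith--Ward problem. No priority is claimed here for that consequence.

\section{Conclusion}

The duality between Toeplitz matrices and trigonometric polynomials is the case of the trivial group in a duality that holds on every smooth real curve. For $\deg D\geq4g+2m-1$, the boundary representations of $(\FR)^d$ correspond bijectively to the irreducible $\omega$-representations of $\Gamma$. The whole circle and a single arc lead to finite groups and to complex matrices. Two arcs, and the ovals of curves of genus one, lead to infinite virtually cyclic groups and to matrix-valued functions. Every other configuration leads to a nonabelian free group and to a dual that is not exact.

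Some cases are not settled here. Below the degree $4g+2m-1$, Theorem \ref{T:dual} still describes the dual, but its C$^*$-envelope has not been computed, and the lifting property has been decided only when $2g+m\leq2$ and for trigonometric polynomials on arcs. The uniformisation of \S\ref{S:prelim} also does not cover singular curves or sets $X$ with isolated points.

\end{document}
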